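\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DC}{\Delta_{\mathbb C}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}

\title[The prescribed Hermitian-Yang-Mills flow]
{A short proof of the convergence of the prescribed Hermitian-Yang-Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Xiong, Yang and Yau:
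on a holomorphic vector bundle over a compact Hermitian manifold, the flow
\[
\frac{\p h}{\p t}=-\Lambda_{\omega_g}\left(\sq R^h\right)+P
\]
converges exponentially to its unique stationary metric, provided that $P$
and the Hermitian-Yang-Mills tensor of some metric are quasi-positive. One
trace inequality gives uniform convergence and uniqueness, and one energy
estimate then controls all derivatives. The proof needs no barrier metrics,
no comparison principle for metrics, no evolution equation for the
curvature, and no blow-up analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model for prescribed curvature problems in complex geometry is Yau's
solution of the Calabi conjecture \cite{Yau78}.

\begin{classical}
On a compact K\"ahler manifold $M$, each K\"ahler class contains exactly one
K\"ahler metric whose Ricci form is a given closed real $(1,1)$-form in
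$2\pi c_1(M)$.
\end{classical}

For a Hermitian metric $h$ on a holomorphic vector bundle $E$ over a
Hermitian manifold $(M,\omega_g)$, the role of the Ricci form is played by
the \emph{Hermitian-Yang-Mills tensor}
\[
S^h=\Lambda_{\omega_g}\left(\sq R^h\right)\in\Gamma(M,E^*\otimes\overline E^*),
\]
where $R^h$ is the Chern curvature. The basic existence result is due to
Donaldson and Uhlenbeck--Yau \cite{Don85,UY86,Don87}.

\begin{classical}
Every stable bundle over a compact K\"ahler manifold carries a metric $h$
such that $S^h$ is a constant multiple of $h$.
\end{classical}

Recently, Wang--Yang--Yau \cite{WYY26+} and Fan--Wang--Yang--Yau
\cite{FWYY26+} showed that the tensor $S^h$ itself can be prescribed.

\begin{classical}\label{thmC}
If $M$ is compact and $S^k>0$ for some metric $k$ on $E$, then $h\mapsto S^h$
takes each positive-definite Hermitian tensor as a value exactly once.
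\end{classical}

Xiong, Yang and Yau \cite{XYY26a+} approached the equation $S^h=P$ through
the \emph{prescribed Hermitian-Yang-Mills flow}
\begin{equation}\label{flow}
\frac{\p h}{\p t}=-S^h+P,\qquad h|_{t=0}=h_0.
\end{equation}
Call a Hermitian tensor \emph{quasi-positive} if it is positive semidefinite
on $M$ and positive definite at one point at least. Our purpose is to give a
simpler proof of their convergence theorem \cite[Theorem~1.2]{XYY26a+}, which
contains Theorem~\ref{thmC}.

\begin{theorem}\label{main}
Let $(M,\omega_g)$ be a compact connected Hermitian manifold, and let $E\to M$
be a holomorphic vector bundle with a metric $k$ for which $S^k$ is
quasi-positive. Let $P\in\Gamma(M,E^*\otimes\overline E^*)$ be quasi-positive.
Then exactly one smooth Hermitian metric $h_\infty$ satisfies $S^{h_\infty}=P$.
For every initial metric $h_0$, the solution $h_t$ of \eqref{flow} is defined
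on $[0,\infty)$, and there are constants $\delta,C_m>0$ such that
\[
\|h_t-h_\infty\|_{C^m}\le C_me^{-\delta t}\qquad\text{for all }t\ge0,\ m\ge0.
\]
\end{theorem}

The proof in \cite{XYY26a+} establishes a comparison principle for metrics
and constructs two barriers, using Gauduchon's theorem. It obtains decay from
the evolution equation of $S^h-P$. It bounds the gradient by a blow-up argument
and a Liouville theorem on $\mathbb C^n$, and bounds higher derivatives by
parabolic $L^p$ and Schauder estimates. Uniqueness is proved separately.

We replace this by three steps.
\begin{enumerate}
\item A trace inequality (Lemma~\ref{trace}) and the scalar maximum principle
bound $h_t$ from above.
\item The same inequality, applied twice, shows that Donaldson's distance
between $h_t$ and any other solution decays exponentially. Comparing $h_t$ with
its time translates gives a lower bound and uniform convergence. Comparing it
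with a stationary solution gives uniqueness.
\item By uniform convergence, $h_t$ is always $C^0$-close to one of finitely many
smooth metrics. The Gagliardo--Nirenberg inequality then makes the quadratic term
of the flow small, and one energy estimate bounds every Sobolev norm
(Proposition~\ref{regularity}). No separate gradient estimate or bootstrap is needed.
\end{enumerate}
The complete proof is in Sections~\ref{sec2} and~\ref{sec3}.

The same tools recover the other theorems in the introduction of \cite{XYY26a+},
namely Theorems~1.1, 1.3 and~1.5 there. We state them next and prove them in
Section~\ref{sec4}. They are not used for Theorem~\ref{main}. In both statements
$(M,\omega_g)$ is a compact Hermitian manifold and no positivity is assumed.

\begin{theorem}\label{comparison}
Let $h_t,k_t$, $0\le t<T$, be smooth families of metrics on $E$. If $h_0\le k_0$
and $\p_th+S^h\le\p_tk+S^k$, then $h_t\le k_t$ for all $t$.
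\end{theorem}

\begin{theorem}\label{barriers}
Let $P$ be a Hermitian tensor, and let $\underline h\le h_0\le\overline h$ be
metrics with $S^{\underline h}\le P\le S^{\overline h}$. Then the solution of
\eqref{flow} is defined on $[0,\infty)$ and lies between $\underline h$ and
$\overline h$.
\begin{enumerate}
\item If $h_0=\underline h$ (resp.\ $h_0=\overline h$), then $h_t$ is
non-decreasing (resp.\ non-increasing) and converges smoothly to the smallest
(resp.\ largest) solution of $S^h=P$ between $\underline h$ and $\overline h$.
\item If $d\omega_g^{n-1}=0$, where $n=\dim_{\mathbb C}M$, then every sequence
$t_i\to\infty$ has a subsequence along which $h_{t_i}$ converges smoothly to a
solution of $S^h=P$.
\end{enumerate}
\end{theorem}

\begin{remark}
Several ingredients come from earlier work.
\begin{enumerate}
\item Lemma~\ref{trace} is the classical Bochner formula for the identity map of
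$E$. The distance $\sigma$, and its use on time translates of a flow, are due to
Donaldson \cite{Don85}; see also \cite[Section~6]{Sim88}. The algebra in
Lemma~\ref{distance} appears, for stationary solutions, in
\cite[Proposition~4.3]{XYY26a+}. The weight $\eta$ in Lemma~\ref{damped} is that of
\cite[Lemma~4.1]{XYY26a+}.
\item For $P>0$ on a K\"ahler manifold, Cao, Sun and Zhang
\cite[Appendix]{CSZ26+} gave a heat flow proof of Theorem~\ref{thmC} in which the
$C^0$-estimates come from trace inequalities. Step~(1) is the quasi-positive
version of their upper bound. That an upper bound suffices when $P>0$ is
\cite[Theorem~3.3]{XYY26b+}, whose proof relies on the curvature evolution and
the blow-up estimate of \cite{XYY26a+}.
\item That continuity implies regularity for systems with quadratic gradient
growth is a classical principle (see \cite{Hil82}), and Donaldson \cite{Don85}
also proves $C^0$-convergence before estimating derivatives. The use of
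interpolation in energy estimates for flows is standard; see \cite{Ham82,Tay11}.
\end{enumerate}
What we add is the use of the damping term in Lemma~\ref{distance} to obtain
convergence and uniqueness together, and its combination with the direct
estimate of Proposition~\ref{regularity}.
\end{remark}

\section{Evolution inequalities and higher-order estimates}\label{sec2}

We take $M$ compact and connected and write $r$ for the rank of $E$. All given
tensors are smooth. In this section $P$ is an arbitrary Hermitian tensor. Put
\[
\DC=g^{i\bar j}\p_i\p_{\bar j},\qquad \Box=\p_t-\DC .
\]
In a local holomorphic frame, Hermitian tensors are Hermitian matrices, and
\begin{equation}\label{local}
S^h=-\DC h+Q(h),\qquad Q(h)=g^{i\bar j}(\p_ih)\,h^{-1}(\p_{\bar j}h).
\end{equation}
The matrix $Q(h)$ depends on the frame. It is positive semidefinite because
$\p_{\bar j}h=(\p_jh)^*$. Thus \eqref{flow} is a semilinear parabolic system with
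scalar principal part. For every $h_0$ it has a unique smooth solution on a
maximal interval $[0,T)$ with $0<T\le\infty$ (see \cite[Chapter~15]{Tay11}).

\subsection{Two evolution inequalities}
Write $\tr_kh=\tr(hk^{-1})$ and $\langle u,v\rangle_k=\tr(uk^{-1}vk^{-1})$. For a
smooth family of metrics $h$, put $F^h=\p_th+S^h$, so that the flow reads $F^h=P$.

\begin{lemma}\label{trace}
Any two smooth families of metrics $h,k$ satisfy
\[
\Box\tr_kh\le\tr_kF^h-\langle F^k,h\rangle_k .
\]
\end{lemma}

\begin{proof}
Fix $(x,t)$ and choose a holomorphic frame that is \emph{normal} for $k_t$ at $x$,
that is, $k_t(x)=I$ and $dk_t(x)=0$. At $(x,t)$, formula \eqref{local} gives
$\Box h=F^h-Q(h)$ and $\Box(k^{-1})=-\Box k=-F^k$. Since $d(k^{-1})=0$ there,
\begin{equation}\label{identity}
\Box\tr(hk^{-1})=\tr F^h-\tr(hF^k)-\tr Q(h),
\end{equation}
and $\tr Q(h)\ge0$.
\end{proof}

Donaldson's distance between two metrics is the function
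\begin{equation}\label{sigma}
\sigma(h,k)=\tr_kh+\tr_hk-2r=\tr\left((h-k)h^{-1}(h-k)k^{-1}\right).
\end{equation}
It is non-negative and vanishes exactly where $h=k$.

\begin{lemma}\label{distance}
Let $h,k$ satisfy $F^h=F^k=P$. If $P\ge\chi h$ and $P\ge\chi'k$ for real functions
$\chi,\chi'$, then
\[
(\Box+\chi+\chi')\,\sigma(h,k)\le0 .
\]
\end{lemma}

\begin{proof}
At a given point, choose a basis in which $k=I$ and
$h=\operatorname{diag}(a_1,\dots,a_r)$, and put $p_\alpha=P_{\alpha\bar\alpha}$.
Then $\sigma=\sum_\alpha(a_\alpha-1)^2/a_\alpha$. Adding the inequalities of
Lemma~\ref{trace} for $(h,k)$ and $(k,h)$, we get
\[
\Box\sigma\le\sum_\alpha p_\alpha\left(1-a_\alpha+\frac1{a_\alpha}-\frac1{a_\alpha^2}\right)
=-\sum_\alpha\left(\frac{p_\alpha}{a_\alpha}+p_\alpha\right)\frac{(a_\alpha-1)^2}{a_\alpha}.
\]
By hypothesis, $p_\alpha/a_\alpha\ge\chi$ and $p_\alpha\ge\chi'$.
\end{proof}

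\subsection{Higher-order estimates under $C^0$-compactness}
We measure tensors with $g$ and $h_0$. Let $D$ be the connection on Hermitian
tensors induced by the Chern connection of $h_0$, coupled with the Levi-Civita
connection. Scale the underlying Riemannian metric by a constant so that $D^*D$
and $-\DC$ have the same principal symbol, and put
\[
L=1+D^*D,\qquad \|u\|_q=\|L^{q/2}u\|_{L^2}\qquad(q=0,1,2,\dots).
\]
The norm $\|\cdot\|_q$ increases with $q$ and is equivalent to the $W^{q,2}$-norm.
By Sobolev embedding, it dominates any given $C^m$-norm when $q$ is large. We use
the Gagliardo--Nirenberg inequality (\cite{Nir59}; compare
\cite[Corollary~12.6]{Ham82}): for every smooth Hermitian tensor $u$,
\begin{equation}\label{GN}
\|D^ju\|_{L^{2q/j}}^{q/j}\le C\,\|u\|_{C^0}^{q/j-1}\,\|u\|_q ,\qquad 1\le j<q,
\end{equation}
with $C$ independent of $u$.

\begin{prop}\label{regularity}
Let $h_t$, $0\le t<T$, be the maximal solution of \eqref{flow}. Suppose that
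$C_0^{-1}h_0\le h_t\le C_0h_0$ for a constant $C_0$, and that the set $\{h_t\}$ is
precompact in $C^0$. Then $\sup_t\|h_t\|_q<\infty$ for every $q$, and $T=\infty$.
\end{prop}

\begin{proof}
By \eqref{local}, the flow has the form
\[
\p_th=-Lh+N(h),
\]
where $N(h)$ is a polynomial of degree at most two in $Dh$ whose coefficients are
smooth functions of $(x,h)$. Here $(x,h)$ stays in a compact set of
positive-definite forms.

Fix $q\ge2$. By the chain rule, $|D^lN(h)|$ for $l\le q-2$ is at most a constant
times a finite sum of (possibly empty) products
\[
|D^{j_1}h|\cdots|D^{j_p}h|,\qquad 1\le j_i<q,\quad j_1+\dots+j_p\le q .
\]
Each product is at most $\rho^q$, where $\rho$ is the largest of the numbers $1$
and $|D^jh|^{1/j}$, $1\le j<q$. Hence
\begin{equation}\label{N}
\|N(h)\|_{q-2}\le C\Big(1+\sum_{j=1}^{q-1}\|D^jh\|_{L^{2q/j}}^{q/j}\Big).
\end{equation}

Let $0<\eps<1$. By precompactness, there is a finite set of times such that each
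$h_t$ satisfies $\|h_t-h_s\|_{C^0}\le\eps$ for some $s$ in this set. Write
$h_t=(h_t-h_s)+h_s$ in the right side of \eqref{N}, and apply \eqref{GN} to
$h_t-h_s$. The finitely many $h_s$ are smooth, and $q/j-1\ge1/(q-1)$. Therefore
\[
\|N(h_t)\|_{q-2}\le C\eps^{1/(q-1)}\|h_t\|_q+C_\eps ,
\]
where $C$ is independent of $\eps$ and $t$, and $C_\eps$ is independent of $t$.
Fix $\eps$ with $C\eps^{1/(q-1)}\le\frac12$. Since $L$ is self-adjoint,
\begin{align*}
\frac12\frac{d}{dt}\|h\|_{q-1}^2
&=-\|h\|_q^2+\left(L^{q/2}h,\;L^{(q-2)/2}N(h)\right)_{L^2}\\
&\le-\frac12\|h\|_q^2+C_\eps\|h\|_q
\;\le\;-\frac14\|h\|_{q-1}^2+C_\eps^2 .
\end{align*}
Thus $\|h_t\|_{q-1}\le\max\{\|h_0\|_{q-1},2C_\eps\}$ for all $t<T$.

As $q$ is arbitrary, $h_t$ and $\p_th_t=P-S^{h_t}$ are bounded in every $C^m$. If
$T$ were finite, $h_t$ would converge smoothly as $t\to T$ to a metric
$h_T\ge C_0^{-1}h_0$. Restarting the flow at $h_T$ would contradict maximality.
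\end{proof}

\section{A scalar maximum principle and proof of Theorem~\ref{main}}\label{sec3}

Quasi-positivity enters through the following lemma.

\begin{lemma}\label{damped}
Let $\chi\ge0$ be a smooth function on $M$ with $\chi\not\equiv0$. There are
constants $C,c>0$, depending only on $(M,\omega_g)$ and $\chi$, with the following
property. If $u\ge0$ is smooth on $M\times[0,T)$ and $(\Box+\chi)u\le A$ for a
constant $A\ge0$, then
\[
u(\cdot,t)\le C\Big(A+e^{-ct}\max_Mu(\cdot,0)\Big).
\]
\end{lemma}

\begin{proof}
The elliptic operator $\chi-\DC$ has index zero, since its principal symbol is that
of a Laplacian. It is injective by the strong maximum principle. So there is a
smooth function $\eta$ with $(\chi-\DC)\eta=1$. At a minimum point of $\eta$ we have
$\chi\eta\ge1$, and hence $\eta>0$ on $M$. Put
\[
c=\frac1{\max\eta},\qquad B=\max_M\frac{u(\cdot,0)}\eta,\qquad
v=(A+Be^{-ct})\,\eta .
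\]
Then $v\ge u$ at $t=0$, and $(\Box+\chi)v=A+Be^{-ct}(1-c\eta)\ge A$. The parabolic
maximum principle gives $u\le v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h_t$, $0\le t<T$, be the maximal solution. Note that a quasi-positive tensor
dominates $\chi k$ for some $\chi$ as in Lemma~\ref{damped}: take a small bump
function supported where the tensor is positive definite.

\smallskip
\noindent\emph{Step 1. The upper bound.}
Choose such a function $\chi_1$ with $S^k\ge\chi_1k$. Lemma~\ref{trace}, applied to
$h_t$ and the constant family $k$, gives
\[
(\Box+\chi_1)\tr_kh\le\max_M\tr_kP .
\]
By Lemma~\ref{damped}, $\tr_kh_t\le C_1$ on $M\times[0,T)$, and so $h_t\le C_1k$.
Now choose $\chi$ as in Lemma~\ref{damped} with $P\ge C_1\chi k$. Then
\[
P\ge\chi h_t\qquad\text{for all }t<T .
\]

\smallskip
\noindent\emph{Step 2. Uniform convergence.}
Let $h'_t$ be any solution of the flow. Since $P\ge0$, Lemma~\ref{distance} applies
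with $\chi'=0$. By Lemma~\ref{damped},
\begin{equation}\label{contraction}
\sigma(h_t,h'_t)\le Ce^{-ct}\max_M\sigma(h_0,h'_0)
\end{equation}
as long as both solutions exist, with $C$ and $c$ independent of $h'$. Take
$h'_t=h_{t+s}$, divide by $s^2$, and let $s\downarrow0$. By \eqref{sigma},
$s^{-2}\sigma(h_t,h_{t+s})\to|\p_th_t|^2_{h_t}$ uniformly on $M$ for each $t$. Hence
\begin{equation}\label{speed}
|\p_th_t|_{h_t}\le C_2e^{-ct/2}.
\end{equation}
In particular, $|\p_t\log h_t(v,\bar v)|\le C_2e^{-ct/2}$ for every nonzero
$v\in E$. Integration gives $C_0^{-1}h_0\le h_t\le C_0h_0$ with $C_0=e^{2C_2/c}$.
Integrating \eqref{speed} once more, we obtain
\begin{equation}\label{cauchy}
\|h_t-h_s\|_{C^0}\le C_3\left(e^{-ct/2}-e^{-cs/2}\right),\qquad t\le s<T .
\end{equation}
So $t\mapsto h_t$ extends to a continuous map from the compact interval
$[0,T]\subset[0,\infty]$ to $C^0$. Its image is therefore compact.

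\smallskip
\noindent\emph{Step 3. Smooth convergence and uniqueness.}
By Proposition~\ref{regularity}, $T=\infty$ and every norm $\|h_t\|_q$ is bounded.
For $s\ge t$, the Cauchy--Schwarz inequality and \eqref{cauchy} give
\[
\|h_t-h_s\|_q^2\le\|h_t-h_s\|_0\,\|h_t-h_s\|_{2q}\le C(q)\,e^{-ct/2}.
\]
Thus $h_t$ converges in every $C^m$, at the rate $e^{-ct/4}$, to a smooth metric
$h_\infty\ge C_0^{-1}h_0$. By \eqref{speed}, $S^{h_\infty}=P$. Finally, any metric
$h'$ with $S^{h'}=P$ is a stationary solution of the flow. Letting $t\to\infty$ in
\eqref{contraction} gives $\sigma(h_\infty,h')=0$, so $h'=h_\infty$.
\end{proof}

\section{Further applications: proofs of Theorems~\ref{comparison}
and~\ref{barriers}}\label{sec4}

From now on $P$ is an arbitrary Hermitian tensor. The first proof uses the same
test section as \cite[Section~3]{XYY26a+}.

\begin{proof}[Proof of Theorem~\ref{comparison}]
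Fix $\tau<T$, and choose $B$ with $F^k>-Bk$ on $M\times[0,\tau]$. If $h\le k$ fails
somewhere on this set, then
\[
e^{-Bt}\left(\frac{h_t(v,\bar v)}{k_t(v,\bar v)}-1\right),
\qquad 0\ne v\in E,\quad 0\le t\le\tau,
\]
attains a positive maximum at some $t>0$ and $v\in E_x$. Choose a frame that is
normal for $k_t$ at $x$, with first vector proportional to $v$, and put
$f=h_{1\bar1}/k_{1\bar1}$. At $(x,t)$ we have $f>1$, and maximality gives
$\Box f\ge B(f-1)$. But \eqref{local} gives, at the same point,
\[
\Box f=\Box h_{1\bar1}-f\,\Box k_{1\bar1}
\le F^h_{1\bar1}-fF^k_{1\bar1}\le(1-f)F^k_{1\bar1}<B(f-1),
\]
a contradiction.
\end{proof}

Next we show that the precompactness in Proposition~\ref{regularity} follows from
the two-sided bound.

\begin{prop}\label{bounded}
If the maximal solution of \eqref{flow} satisfies $C_0^{-1}h_0\le h_t\le C_0h_0$,
then $T=\infty$ and $h_t$ is bounded in every $C^m$.
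\end{prop}

\begin{proof}
Choose a constant $B\ge0$ with $P\ge-Bh_t$ for all $t$. By Lemma~\ref{distance},
the distance between any two time translates of $h$ satisfies
$\Box\sigma\le2B\sigma$. The maximum principle and the division by $s^2$ in Step~2
give $|\p_th_t|_{h_t}\le Ce^{Bt}$. If $T$ were finite, $\{h_t\}$ would therefore be
precompact in $C^0$, contradicting Proposition~\ref{regularity}. So $T=\infty$,
and it remains to prove precompactness.

The heat kernel of $\DC$ is bounded for times in $[1,2]$, and $\sigma(h_s,h_{s'})$
is uniformly comparable to $|h_s-h_{s'}|^2$. Comparing $\sigma$ with the solution
of $\Box w=2Bw$ that has the same initial value, we get
\begin{equation}\label{smoothing}
\|h_{s+\tau}-h_{s'+\tau}\|_{C^0}\le C\|h_s-h_{s'}\|_{L^2},
\qquad s,s'\ge0,\quad 1\le\tau\le2 .
\end{equation}
(A similar heat kernel bound is used in \cite[Section~5]{XYY26a+}.) On the other
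hand, \eqref{identity} with $k=h_0$ gives
\[
\Box\tr_{h_0}h\le C-C^{-1}|Dh|^2 .
\]
Integrate this over $M\times[t-2,t-1]$ for $t\ge2$. The integral of the left side
is bounded, by integration by parts and the bound on $\tr_{h_0}h$. Hence
$[t-2,t-1]$ contains a time $s(t)$ with $\|h_{s(t)}\|_1\le C$.

By Rellich's theorem, $\{h_{s(t)}\}$ is totally bounded in $L^2$. So for each
$\eps>0$ there is $R$ such that every $h_{s(t)}$ is within $\eps$, in $L^2$, of some
$h_{s'}$ with $s'\le R$. By \eqref{smoothing} with $\tau=t-s(t)$, every $h_t$ is then
within $C\eps$, in $C^0$, of the compact set $\{h_s:0\le s\le R+2\}$. Thus $\{h_t\}$
is precompact in $C^0$, and Proposition~\ref{regularity} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barriers}]
Theorem~\ref{comparison} gives $\underline h\le h_t\le\overline h$. By
Proposition~\ref{bounded}, the flow exists for all time and is precompact in
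$C^\infty$.

(1) Let $h_0=\underline h$. Then $h_s\ge h_0$, so $h_{t+s}\ge h_t$ by
Theorem~\ref{comparison}. Being monotone and precompact, $h_t$ converges smoothly to
a metric $h_\infty$. Then $\p_th_t$ converges to $P-S^{h_\infty}$, which must vanish
because $h_t$ is bounded. By Theorem~\ref{comparison} again, every stationary
solution above $\underline h$ lies above $h_\infty$. The case $h_0=\overline h$ is
symmetric.

(2) As in \cite[Section~6]{XYY26a+}, we use Donaldson's functional with an extra
term. On the convex set of metrics, consider the real $1$-form
\[
\alpha_h(u)=\int_M\langle S^h-P,u\rangle_h\,\omega_g^n .
\]
For fixed Hermitian tensors $u,v$, put $U=uh^{-1}$, $V=vh^{-1}$, $K=S^hh^{-1}$ and
$W=Ph^{-1}$. These endomorphisms are self-adjoint with respect to $h$. Since
$K=-g^{i\bar j}\p_{\bar j}(\p_ih\,h^{-1})$, the derivative of $K$ in the direction
$v$ is $-g^{i\bar j}\p_{\bar j}\p_i^hV$, where $\p^h$ is the $(1,0)$-part of the Chern
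connection. The condition $d\omega_g^{n-1}=0$ allows us to integrate by parts, so
the derivative of $\alpha_h(u)$ in the direction $v$ is
\[
\int_M\Big(\langle\p^hV,\p^hU\rangle_{g,h}-\tr(KUV)+\tr\big(W(UV+VU)\big)\Big)\,\omega_g^n .
\]
This number is real, and exchanging $u$ and $v$ conjugates it. So it is symmetric
in $u$ and $v$, and $\alpha$ is the differential of
\[
\mathcal M(h)=\int_0^1\alpha_{h_0+s(h-h_0)}(h-h_0)\,ds .
\]
Put $e(t)=\int_M|S^{h_t}-P|^2_{h_t}\,\omega_g^n$, so that
$\frac d{dt}\mathcal M(h_t)=-e(t)$. By the uniform estimates, both $\mathcal M(h_t)$
and $e'(t)$ are bounded. Hence $e$ is integrable and uniformly continuous on
$[0,\infty)$, and $e(t)\to0$. Every smooth subsequential limit of $h_t$ as
$t\to\infty$ therefore solves $S^h=P$.
\end{proof}

\end{document}
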